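\documentclass[a4paper]{article}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\jx}{\langle\xi\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Minimax estimation of the invariant density of a diffusion\\ in any dimension and for any sampling times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the pointwise estimation of the invariant density of a discretely observed $d$-dimensional diffusion under anisotropic H\"older smoothness. For $d=1$, Amorino and Gloter proved that the rate $n^{-2\beta/(2\beta+1)}$ is optimal in the intermediate sampling regime, and they left higher dimensions open. We prove the lower bound $n^{-2\bar\beta/(2\bar\beta+d)}$, where $\bar\beta$ is the harmonic mean of the smoothness, for every $d$ and every choice of the $n$ sampling times. We then determine the minimax risk up to constants for an arbitrary deterministic sampling scheme, as an explicit functional of the gaps between observations. This holds when the diffusion coefficient is a known multiple of the identity, and also when it is unknown, provided the density is one degree smoother than the coefficients. In dimension one we show that this proviso cannot be weakened. The main tool is a bound on the Fisher information of one transition that is uniform in the time step.
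\end{abstract}

\section{Introduction}

Let $X$ be a stationary solution of the $d$-dimensional equation
\begin{equation}\label{eq:model}
X_t=X_0+\int_0^t b(X_s)\,ds+\int_0^t a(X_s)\,dB_s,
\end{equation}
where $B$ is a Brownian motion independent of $X_0$. The process is observed at deterministic times $0=t_0<\dots<t_n=T$. We ask how well its invariant density $\pi$ can be estimated at a point $x^*$, and how the answer depends on the sampling times.

With a continuous record, the optimal mean squared error for $d=1$ is of order $1/T$ \cite{Kut}. Higher dimensions were studied by Dalalyan and Rei\ss{} \cite{DR}, by Strauch \cite{Str}, and by Amorino and Gloter \cite{AGcont}, who found the minimax rate $r_\beta(T)$ over anisotropic H\"older classes; it is recalled in \eqref{eq:rcont}. At the other extreme, Butucea and Neumann \cite{BN} obtained sharp bounds in global losses for $d=1$ and a fixed step. For a step $\Delta_n\to0$ and $d\ge2$, it is shown in \cite{AGdisc} that kernel estimators attain $r_\beta(T)$ if $\Delta_n$ is small enough, and the i.i.d.\ rate $n^{-2\bar\beta/(2\bar\beta+d)}$ otherwise. The second case is called the intermediate regime.

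The work closest to ours is that of Amorino and Gloter \cite{AG}. Their Theorem 3 shows that the i.i.d.\ rate cannot be improved when $d=1$, $\beta\ge3$ and $T^{-1/(2\beta)}\le\Delta_n=O(n^{-\varepsilon})$. The proof relies on local times, and the extension to $d\ge2$ is posed as a problem in their Remark 5. Maillet and Szymanski \cite{MS} also note that optimality is known only for $d=1$.

We solve this problem. Let $\cR$ be the minimax mean squared error at $x^*$ over a class of models whose coefficients have $m$ bounded derivatives and whose invariant density has smoothness $\beta_1\le\dots\le\beta_d$. If $\beta_1\ge m$, we prove that
\begin{equation}\label{eq:intro1}
\cR\ge c\,n^{-\frac{2\bar\beta}{2\bar\beta+d}}\qquad\text{for every $d$, every $n$ and all times }t_0<\dots<t_n .
\end{equation}
Smaller values of $\beta_j$ are covered as well: they have to be replaced by $m$, because the equation itself forces that much regularity.

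We then go beyond equidistant sampling. If $\beta_1\ge m+1$, then, with constants that do not depend on the sampling times,
\begin{equation}\label{eq:intro2}
\cR\asymp\inf_{0<\delta\le1}\Big\{\delta^2+\int_{\{|\xi_j|\le\delta^{-1/\beta_j}\ \forall j\}}\frac{d\xi}{1+\sum_{i=1}^n 1\wedge\big((t_i-t_{i-1})(1+|\xi|^2)\big)}\Big\}.
\end{equation}
For equidistant times the right-hand side is of order $r_\beta(T)+n^{-2\bar\beta/(2\bar\beta+d)}$. Irregular schemes produce further rates. They are attained by an estimator that weights the observations differently at each spatial frequency.

The lower bound in \eqref{eq:intro2} is obtained by perturbing the drift alone. In \cite{AG} the diffusion coefficient is perturbed, on the grounds that the drift would not reveal the effect of the step. Our result shows that it does, and that the intermediate regime persists when $a$ is known.

As in \cite{AG}, we use two hypotheses, interpolate between them, and write the score as the conditional expectation of a weight; see also \cite{Gob,Cle}. The difference lies in the weight. We build it from Duhamel's formula and reversibility, so that it involves the perturbation itself and none of its derivatives. Jensen's inequality then gives the right order directly, and no local time is needed. Perturbation formulas for transition operators have been used to bound information at a fixed step in \cite{GHR,Wang,Nickl}, and small-time expansions at high frequency in \cite{HR}. Here a single bound covers all steps.

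Section \ref{s:model} gives the assumptions, and Section \ref{s:results} the estimator and the results. These are proved in Section \ref{s:proofs}, except for the bound on the Fisher information, which is the subject of Section \ref{s:fisher}. Four technical lemmas are proved in the Appendix.

\section{Model assumptions}\label{s:model}

Fix integers $d,m\ge1$ and a point $x^*\in\R^d$. We write $|\cdot|$ for the Euclidean and operator norms, $A=aa^T$, and $L=\frac12A:\nabla^2+b\cdot\nabla$ for the generator. The semigroup is $P_t$, the transition density is $p_t(x,y)$, and $\pi(f)=\int f\pi$.

\medskip\noindent\textbf{A1.} \emph{The functions $a$ and $b$ are of class $\mathcal C^m$, with $|b(0)|\le b_0$, $|a|\le a_0$, $A\ge a_{\min}^2I$, and $|\partial^\alpha a|\le a_{|\alpha|}$, $|\partial^\alpha b|\le b_{|\alpha|}$ for $1\le|\alpha|\le m$.}

\medskip\noindent\textbf{A2.} \emph{$x\cdot b(x)\le-\tilde C|x|$ whenever $|x|\ge\tilde\rho$.}

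\medskip
All these constants are positive, and $a_{\min}<a_0$. The setting of \cite{AG} is $d=1$, $m=3$, and that of \cite{AGcont} is $m=1$.

\begin{definition}
Let $\beta\in(0,\infty)^d$, and let $k_j$ be the largest integer strictly smaller than $\beta_j$. We denote by $\|g\|_\beta$ the smallest $M$ such that, for all $j$, all $k\le k_j$ and all $u\in\R$,
\[
\|\partial_j^kg\|_\infty\le M,\qquad \|\partial_j^{k_j}g(\cdot+ue_j)-\partial_j^{k_j}g\|_\infty\le M|u|^{\beta_j-k_j}.
\]
\end{definition}

\begin{definition}
Given $0<\beta_1\le\dots\le\beta_d$ and $\mathcal L>0$, let $\Sigma$ be the set of pairs $(a,b)$ that satisfy A1--A2 and whose invariant density satisfies $\|\pi\|_\beta\le\mathcal L$. For a fixed $\sigma\in(a_{\min},a_0)$, let $\Sigma_\sigma$ be the subset of $\Sigma$ on which $a\equiv\sigma I$.
\end{definition}

Let $\cO$ be the open unit ball centred at $x^*$. We fix $\chi\in\mathcal C_c^\infty(\cO)$ with $0\le\chi\le1$ and $\chi(x^*)=1$. The constants $c,C>0$, and those implicit in $\asymp$, may depend on $d,m,x^*,\sigma$, on the constants defining $\Sigma$ and on fixed auxiliary functions. They never depend on $(a,b)\in\Sigma$ or on the sampling times.

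We use the following bounds from \cite[Theorem 1.2]{MPZ}. Under A1, if $\theta_t$ is the flow of $b$, then for $0<t\le2$
\[
C^{-1}t^{-d/2}e^{-C|\theta_t(x)-y|^2/t}\le p_t(x,y)\le Ct^{-d/2}e^{-|\theta_t(x)-y|^2/(Ct)} .
\]
For $x$ in a fixed ball we have $|\theta_t(x)-x|\le Ct$, and therefore
\begin{equation}\label{eq:gauss}
C^{-1}t^{-d/2}e^{-C|x-y|^2/t}\le p_t(x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)},\qquad 0<t\le2 .
\end{equation}
By the Chapman--Kolmogorov equation we also have
\begin{equation}\label{eq:diag}
p_t(x,y)\le C(t\wedge1)^{-d/2}\qquad\text{for all }t>0,\ x,y\in\R^d .
\end{equation}

The next two lemmas collect properties of $\pi$ that hold uniformly on $\Sigma$. They are of a standard kind; see \cite{AGcont} for uniform mixing.

\begin{lemma}\label{l:erg}
Under A1--A2 there is a unique invariant density. It satisfies $\int e^{c|x|}\pi(x)dx\le C$ and $\pi\le C$, and $\pi\ge c$ on any fixed ball. For bounded $\varphi$,
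\begin{equation}\label{eq:mix}
\|P_t\varphi-\pi(\varphi)\|_{L^2(\pi)}\le Ce^{-t/C}\|\varphi\|_\infty .
\end{equation}
\end{lemma}

We write $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)dx$ and $\jx^2=1+|\xi|^2$. The norms $\|\cdot\|_2$ and $\|\cdot\|_{H^{\pm1}}$ refer to Lebesgue measure.

\begin{lemma}\label{l:reg}
Let $(a,b)\in\Sigma$. Put $\mu=m+1$ if $(a,b)\in\Sigma_\sigma$, and $\mu=m$ otherwise.
\begin{enumerate}
\item We can write $\chi\pi=\sum_{k\ge0}v_k$, with $\hat v_k$ supported in $\{|\xi|\le2^{k+1}\}$ and $\|v_k\|_\infty\le C2^{-k\mu}$.
\item For every smooth $w$ we have $\|\chi\pi w\|_{H^1}\le C\|w\|_{H^1(\cO)}$.
\end{enumerate}
\end{lemma}

In view of the first point, the effective smoothness vectors on $\Sigma$ and $\Sigma_\sigma$ are, respectively,
\[
\beta'=(\beta_j\vee m)_{j\le d}\qquad\text{and}\qquad\beta''=(\beta_j\vee(m+1))_{j\le d}.
\]
For $\gamma\in(0,\infty)^d$ we define the harmonic mean $\bar\gamma$ by $d/\bar\gamma=\sum_j1/\gamma_j$.

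\section{Construction of the estimator and main results}\label{s:results}

A sampling scheme is a vector $\bt=(t_0,\dots,t_n)$ with $n\ge1$ and $0=t_0<\dots<t_n=T$. For a class $\mathcal S$ of models, the minimax risk is
\[
\cR(\mathcal S,\bt)=\inf_{\tilde\pi}\sup_{(a,b)\in\mathcal S}\E_{(a,b)}\big[(\tilde\pi-\pi(x^*))^2\big].
\]
The infimum runs over measurable functions of $(X_{t_0},\dots,X_{t_n})$, and $X$ is stationary.

Put $\Delta_i=t_i-t_{i-1}$ for $i\ge1$ and $\Delta_0=\infty$, and define
\[
\omega_0=1,\qquad\omega_i(\xi)=\frac{\Delta_i\jx^2}{1+\Delta_i\jx^2}\quad(i\ge1),\qquad N(\xi)=\sum_{i=0}^n\omega_i(\xi).
\]
Up to absolute constants, $N(\xi)$ is the number of intervals of length $\jx^{-2}$ needed to cover the sampling times. It plays the role of the sample size at frequency $\xi$. For $\gamma\in(0,\infty)^d$ and $0<\delta\le1$, let
\[
Q_\delta=\prod_{j=1}^d[-\delta^{-1/\gamma_j},\delta^{-1/\gamma_j}],\qquad V_\gamma(\delta)=\int_{Q_\delta}\frac{d\xi}{N(\xi)},\qquad\Phi_\gamma(\bt)=\inf_{0<\delta\le1}\{\delta^2+V_\gamma(\delta)\}.
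\]
Thus $\Phi_\beta(\bt)$ is comparable to the right-hand side of \eqref{eq:intro2}. The function $V_\gamma$ is positive, continuous and decreasing, with $V_\gamma(1)\le2^d$. Hence there is a unique $\delta_\gamma\in(0,1]$ with $V_\gamma(\delta_\gamma)=2^d\delta_\gamma^2$, and
\begin{equation}\label{eq:balance}
\delta_\gamma^2\le\Phi_\gamma(\bt)\le(1+2^d)\delta_\gamma^2 .
\end{equation}

Fix an even $\kappa\in\mathcal C_c^\infty((-1,1))$ with $0\le\kappa\le1$ and $\kappa=1$ on $[-\frac12,\frac12]$. Let $h_j=\delta_\gamma^{1/\gamma_j}$, and define real Schwartz functions $K_h$ and $K_{h,i}$ by
\[
\hat K_h(\xi)=\prod_{j=1}^d\kappa(h_j\xi_j),\qquad\hat K_{h,i}=\frac{\omega_i}{N}\,\hat K_h .
\]
Our estimator is
\begin{equation}\label{eq:est}
\hat\pi_\gamma=\sum_{i=0}^n\chi(X_{t_i})\,K_{h,i}(x^*-X_{t_i}).
\end{equation}
Since $\sum_iK_{h,i}=K_h$, it has the bias of an ordinary kernel estimator. Its variance is controlled by the following inequality, which does not require reversibility.

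\begin{proposition}\label{p:var}
For $(a,b)\in\Sigma$ and bounded functions $\phi_0,\dots,\phi_n\in L^2(\R^d)$,
\[
\Var\Big(\sum_{i=0}^n(\chi\phi_i)(X_{t_i})\Big)\le C\sum_{i=0}^n\int\frac{|\hat\phi_i(\xi)|^2}{\omega_i(\xi)}\,d\xi .
\]
\end{proposition}

\begin{theorem}\label{t:upper}
For every sampling scheme,
\[
\sup_{\Sigma}\E\big[(\hat\pi_{\beta'}-\pi(x^*))^2\big]\le C\,\Phi_{\beta'}(\bt),\qquad\sup_{\Sigma_\sigma}\E\big[(\hat\pi_{\beta''}-\pi(x^*))^2\big]\le C\,\Phi_{\beta''}(\bt).
\]
\end{theorem}

Our main result is the following.

\begin{theorem}\label{t:lower}
There is $\rho_0$, depending only on $d,m,x^*,\sigma$ and the constants of $\Sigma$ other than $\tilde\rho$, such that the following holds when $\tilde\rho\ge\rho_0$. For every $n\ge1$ and every sampling scheme,
\begin{align}
\cR(\Sigma,\bt)&\ge c\,n^{-\frac{2\bar\beta'}{2\bar\beta'+d}},\label{eq:low1}\\
\cR(\Sigma,\bt)\ge\cR(\Sigma_\sigma,\bt)&\ge c\,\Phi_{\beta''}(\bt).\label{eq:low2}
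\end{align}
\end{theorem}

Theorem 3 of \cite{AG} is contained in \eqref{eq:low1} with $d=1$, $m=3$. The condition on $\tilde\rho$ appears there too, and some such condition is needed because $\Sigma$ can be empty. We assume $\tilde\rho\ge\rho_0$ from now on. The two theorems give at once:

\begin{corollary}\label{c:all}
For every $\beta$ and every scheme, $\cR(\Sigma_\sigma,\bt)\asymp\Phi_{\beta''}(\bt)$. If $\beta_1\ge m+1$, then $\cR(\Sigma,\bt)\asymp\cR(\Sigma_\sigma,\bt)\asymp\Phi_\beta(\bt)$.
\end{corollary}

To describe equidistant sampling, we recall the continuous-time rates. For $\gamma_1\le\dots\le\gamma_d$ and $d\ge3$, define $\bar\gamma_3$ by $(d-2)/\bar\gamma_3=\sum_{j\ge3}1/\gamma_j$. Put
\begin{equation}\label{eq:rcont}
r_\gamma(T)=\begin{cases}1/T,&d=1,\\ \log T/T,&d=2,\\ (\log T/T)^{2\bar\gamma_3/(2\bar\gamma_3+d-2)},&d\ge3,\ \gamma_2<\gamma_3,\\ (1/T)^{2\bar\gamma_3/(2\bar\gamma_3+d-2)},&d\ge3,\ \gamma_2=\gamma_3.\end{cases}
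\end{equation}

\begin{corollary}\label{c:unif}
Let $t_i=i\Delta$, with any $\Delta>0$ such that $T=n\Delta\ge2$. Then
\[
\cR(\Sigma_\sigma,\bt)\asymp n^{-\frac{2\bar\beta''}{2\bar\beta''+d}}+r_{\beta''}(T).
\]
In the intermediate regime, that is, when $r_{\beta'}(T)\le n^{-2\bar\beta'/(2\bar\beta'+d)}$, we have for every $d$ and every $\beta$
\[
\cR(\Sigma,\bt)\asymp n^{-\frac{2\bar\beta'}{2\bar\beta'+d}}.
\]
If $d\le2$, or $\beta_2\ge m+1$, or $\beta_3>m+1$, then $\cR(\Sigma,\bt)\asymp n^{-2\bar\beta'/(2\bar\beta'+d)}+r_{\beta'}(T)$ for all $\Delta$.
\end{corollary}

\begin{remark}
The hypotheses built in the proof have $|b|\le\tilde C$. So Theorem \ref{t:lower} also holds under the additional constraint $|b|\le b_0$ of \cite{AGdisc} whenever $\tilde C\le b_0$, which is necessary for that class to be non-empty. The bound \eqref{eq:low1} also applies to asynchronous data with $n$ observations of each coordinate, since they are a function of the whole vector at no more than $dn$ times.
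\end{remark}

\begin{remark}
As $\omega_i$ is concave in $\Delta_i$, equidistant sampling minimises $\Phi_\gamma$ for given $n$ and $T$. Other schemes give other rates. Take $d=1$ and $\beta\ge m+1$. Observe $X$ at the times $0,1,\dots,k$ and also on a grid of step $k^{-2}$ in $[0,S]$, where $S\le k$ is a positive integer. Then $N(\xi)\asymp k+S\xi^2$ for $|\xi|\le k$, which gives
\[
\cR(\Sigma,\bt)\asymp\min\big\{k^{-\frac{2\beta}{2\beta+1}},\,(kS)^{-1/2}\big\}.
\]
For $S\asymp k^\theta$ with $\frac{2\beta-1}{2\beta+1}<\theta<1$, this is polynomially smaller than both $k^{-2\beta/(2\beta+1)}$ and $1/S$, the risks of the two subsamples taken separately.
\end{remark}

It is natural to ask whether the condition $\beta_1\ge m+1$ in Corollary \ref{c:all} can be removed. It cannot: below this threshold neither $\Phi_{\beta'}$ nor $\Phi_{\beta''}$ is the minimax rate on $\Sigma$ for all schemes.

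\begin{proposition}\label{p:sharp}
Let $d=1$ and $\beta<m+1$. Along one sequence of schemes $\cR(\Sigma,\bt)/\Phi_{\beta'}(\bt)\to0$, and along another $\cR(\Sigma,\bt)/\Phi_{\beta''}(\bt)\to\infty$.
\end{proposition}

\begin{remark}
We do not determine the rate on $\Sigma$ for general schemes when $\beta_1<m+1$. For equidistant sampling, the only case left open is $d\ge3$, $\beta_2<m+1$, $\beta_3\le m+1$, outside the intermediate regime. We make no claim about exact constants.
\end{remark}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Proposition \ref{p:var}}

In this proof $\|\cdot\|_\pi$ is the norm of $L^2(\pi)$. For bounded $u$, put $D_t(u)=\|u\|_\pi^2-\|P_tu\|_\pi^2$ and $D_\infty(u)=\|u\|_\pi^2$. This quantity is non-decreasing in $t$. We also set $s_i=\Delta_i\wedge1$ and
\[
\|\phi\|_{(i)}^2=\|\phi\|_2^2+s_i^{-1}\|\phi\|_{H^{-1}}^2\le C\int\frac{|\hat\phi|^2}{\omega_i}.
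\]

\medskip\noindent\textbf{Step 1: A martingale inequality.} This is a version for unequal gaps of the $H^{-1}$ bound that goes back to Kipnis and Varadhan \cite{KV}. Let $f_0,\dots,f_n$ be bounded, and suppose that $|\pi(f_iu)|\le c_iD_{\Delta_i}(u)^{1/2}$ for all bounded $u$. We claim that
\begin{equation}\label{eq:KV}
\mathcal E:=\E\Big[\Big(\sum_if_i(X_{t_i})\Big)^2\Big]\le4\sum_ic_i^2 .
\end{equation}
Define $u_n=f_n$ and $u_{i-1}=f_{i-1}+P_{\Delta_i}u_i$. Then
\[
\sum_if_i(X_{t_i})=u_0(X_0)+\sum_{i\ge1}\big(u_i(X_{t_i})-P_{\Delta_i}u_i(X_{t_{i-1}})\big),
\]
and the terms on the right are orthogonal. Hence
\[
\mathcal E=\sum_iD_{\Delta_i}(u_i)=\sum_i\big(\|u_i\|_\pi^2-\|u_i-f_i\|_\pi^2\big)\le2\sum_i\pi(f_iu_i)\le2\Big(\sum_ic_i^2\Big)^{1/2}\mathcal E^{1/2},
\]
which is \eqref{eq:KV}.

\medskip\noindent\textbf{Step 2: A lower bound on $D_t$.} Let $0<t\le1$. Writing $P_tu^2-(P_tu)^2$ as a variance, we have
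\[
D_t(u)=\frac12\iint(u(y)-u(y'))^2\Big(\int\pi(x)p_t(x,y)p_t(x,y')\,dx\Big)dy\,dy'.
\]
Suppose $y\in\cO$ and $|y'-y|\le\sqrt t$. Restricting the inner integral to $|x-y|\le\sqrt t$ shows, by \eqref{eq:gauss} and Lemma \ref{l:erg}, that it is at least $ct^{-d/2}$.

Let $\varrho_t$ be a fixed smooth mollifier rescaled to the ball of radius $\sqrt t$, and put $\bar u=\varrho_t*u$. The quantities $\bar u(y)-u(y)$ and $\nabla\bar u(y)$ are the integrals of $u(y')-u(y)$ against $\varrho_t(y-y')$ and $\nabla\varrho_t(y-y')$. Let $c_u$ be the mean of $\bar u$ on $\cO$. The Cauchy--Schwarz inequality and the Poincar\'e inequality on $\cO$ give
\[
\|u-\bar u\|_{L^2(\cO)}^2\le CD_t(u),\qquad\|\bar u-c_u\|_{H^1(\cO)}^2\le Ct^{-1}D_t(u).
\]
Now let $\psi\in L^2(\R^d)$ satisfy $\pi(\chi\psi)=0$. Then
\[
\pi(\chi\psi u)=\int\psi\,\chi\pi(u-\bar u)+\int\psi\,\chi\pi(\bar u-c_u).
\]
We take $t=s_i$ and bound the second integral by duality and the second point of Lemma \ref{l:reg}. This yields
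\begin{equation}\label{eq:dual}
|\pi(\chi\psi u)|\le C\|\psi\|_{(i)}D_{s_i}(u)^{1/2}\le C\|\psi\|_{(i)}D_{\Delta_i}(u)^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 3: Centring.} Put $\lambda_i=\pi(\chi\phi_i)/\pi(\chi^2)$ and $\psi_i=\phi_i-\lambda_i\chi$, so that $\pi(\chi\psi_i)=0$. Lemma \ref{l:reg} with $w=1$ gives $|\lambda_i|\le C\|\phi_i\|_{H^{-1}}$. Hence $\lambda_i^2/s_i\le C\|\phi_i\|_{(i)}^2$ and $\|\psi_i\|_{(i)}\le C\|\phi_i\|_{(i)}$. By \eqref{eq:KV} and \eqref{eq:dual},
\[
\Var\Big(\sum_i(\chi\psi_i)(X_{t_i})\Big)\le C\sum_i\|\phi_i\|_{(i)}^2 .
\]
For the remaining part we use \eqref{eq:mix} and $2|\lambda_i\lambda_j|\le\lambda_i^2s_j/s_i+\lambda_j^2s_i/s_j$:
\[
\Var\Big(\sum_i\lambda_i\chi^2(X_{t_i})\Big)\le C\sum_i\frac{\lambda_i^2}{s_i}\sum_js_je^{-|t_i-t_j|/C}\le C\sum_i\frac{\lambda_i^2}{s_i}.
\]
The sum over $j$ is bounded because the intervals $(t_j-s_j,t_j]$ are disjoint and have length at most one. \qed

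\subsection{Proof of Theorem \ref{t:upper}}

Let $\mu=m$ for $\Sigma$ and $\mu=m+1$ for $\Sigma_\sigma$, so that $\gamma_j=\beta_j\vee\mu$ in both cases. Proposition \ref{p:var} with $\phi_i=K_{h,i}(x^*-\cdot)$ gives
\[
\Var(\hat\pi_\gamma)\le C\sum_i\int\frac{\omega_i|\hat K_h|^2}{N^2}=C\int\frac{|\hat K_h|^2}{N}\le CV_\gamma(\delta_\gamma).
\]
The bias is $(K_h*v-v)(x^*)$, where $v=\chi\pi$. Let $T_j$ be the Fourier multiplier $\kappa(h_j\xi_j)$. It is the convolution, in the $j$-th variable, with a Schwartz kernel of integral one whose higher moments all vanish. The $T_j$ are uniformly bounded on $L^\infty$, so by telescoping the bias is at most $C\sum_j\|T_jv-v\|_\infty$ in absolute value.

Since $\|v\|_\beta\le C$, Taylor's formula gives $\|T_jv-v\|_\infty\le Ch_j^{\beta_j}$. On the other hand, with the notation of Lemma \ref{l:reg}, we have $T_jv_k=v_k$ when $2^{k+2}h_j\le1$. Summing over the other values of $k$ gives $\|T_jv-v\|_\infty\le Ch_j^\mu$. The bias is therefore at most $C\sum_jh_j^{\gamma_j}\le C\delta_\gamma$, and \eqref{eq:balance} concludes the proof. \qed

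\subsection{Proof of Theorem \ref{t:lower}}\label{ss:lower}

\textbf{The reference model.} As in \cite{AG}, we start from a drift that vanishes around $x^*$. Let $\ell$ be a smooth function on $[0,\infty)$ with $\ell=0$ on $[0,1]$, $0\le\ell'\le1$, and $\ell'=1$ on $[2,\infty)$. For $R\ge|x^*|+2$ put
\[
U(x)=\frac{2\tilde C}{\sigma^2}R\,\ell\Big(\frac{|x|}R\Big),\qquad b^0=-\frac{\sigma^2}2\nabla U,\qquad a^0=\sigma I .
\]
The invariant density is $\pi_0=e^{-U}/Z_0$, with $Z_0\ge R^d|\cO|\ge2|\cO|$. The drift vanishes on $\{|x|\le R\}$, which contains $\cO$, and it satisfies A2 for all $\tilde\rho\ge2R$. Its derivatives of order $k$ are $O(R^{-k})$, and each derivative of $e^{-U}$ is bounded uniformly in $R$. We fix $R$ so large that $\|\pi_0\|_\beta\le\mathcal L/2$ and $|\partial^\alpha b^0|\le b_{|\alpha|}/2$ for $1\le|\alpha|\le m$. We set $\rho_0=2R$.

\medskip\noindent\textbf{Two families.} For $g\in\mathcal C_c^\infty(\cO)$ and $\epsilon\in[0,1]$, consider
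\begin{align*}
\text{(T)}\qquad&a^\epsilon=\sigma e^{-\epsilon g/2}I,&&b^\epsilon=b^0,\\
\text{(D)}\qquad&a^\epsilon=\sigma I,&&b^\epsilon=b^0+\tfrac{\sigma^2}2\epsilon\nabla g .
\end{align*}
Family (T) is the analogue of the construction in \cite{AG}. Since $b^0=0$ on $\cO$, its generator is $L^\epsilon=e^{-\epsilon g}L^0$, so it is a time change of the reference model. In both families the diffusion is reversible, with invariant density $\pi_\epsilon=e^{-U+\epsilon g}/Z_\epsilon$.

Let a dot denote $\partial_\epsilon$, and define the Fisher information of one stationary transition by
\[
I_t(\epsilon)=\iint\frac{\dot p^\epsilon_t(x,y)^2}{p^\epsilon_t(x,y)}\,\pi_\epsilon(x)\,dx\,dy .
\]
The next proposition is proved in Section \ref{s:fisher}.

\begin{proposition}\label{p:fisher}
Suppose that $(a^\epsilon,b^\epsilon)\in\Sigma$. There is a constant $C$, independent of $g$, $\epsilon$ and $t>0$, such that:
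\begin{enumerate}
\item in family (T), $I_t(\epsilon)\le C\|g\|_2^2$;
\item in family (D), $I_t(\epsilon)\le C(\|g_1\|_2^2+t\|\nabla g_2\|_2^2)$ whenever $g=g_1+g_2$ with $g_1,g_2\in\mathcal C_c^\infty(\cO)$.
\end{enumerate}
\end{proposition}

\noindent\textbf{The perturbation.} To prove \eqref{eq:low1} we use family (T), with $\gamma=\beta'$ and $\tilde N\equiv n+1$. To prove \eqref{eq:low2} we use family (D), with $\gamma=\beta''$ and $\tilde N=N$. In each case let $\delta\in(0,1]$ solve $\int_{Q_\delta}d\xi/\tilde N=2^d\delta^2$. Thus $\delta^2=(n+1)^{-2\bar\gamma/(2\bar\gamma+d)}$ in the first case and $\delta=\delta_\gamma$ in the second. For a small constant $\eta>0$, put
\[
G(x)=\frac\eta\delta\int_{Q_\delta}\frac{\cos(\xi\cdot(x-x^*))}{\tilde N(\xi)}\,d\xi,\qquad g=\chi G .
\]
This choice follows the duality between optimal linear estimators and hardest one-dimensional subproblems \cite{DL}. We check the following three points.
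\begin{enumerate}
\item For $\eta$ small, $(a^\epsilon,b^\epsilon)\in\Sigma$ for all $\epsilon\in[0,1]$.
\item $\pi_1(x^*)-\pi_0(x^*)\ge c\eta\delta$.
\item The laws $\mathbb P^\epsilon$ of the sample satisfy $H^2(\mathbb P^0,\mathbb P^1)\le C\eta^2$, where $H$ is the Hellinger distance and $C$ does not depend on $\eta$.
\end{enumerate}
Fixing $\eta$ so that also $C\eta^2\le1$, the two-point bound \cite[Theorem 2.2]{Tsy} shows that the maximal risk over the two models is at least $c\delta^2$. Family (D) lies in $\Sigma_\sigma$, so \eqref{eq:low1} and, by \eqref{eq:balance}, \eqref{eq:low2} follow.

\medskip\noindent\underline{Proof of point 1.} On $Q_\delta$ we have $|\xi_j|\le\delta^{-1/\gamma_j}$. Hence
\[
\|\partial^\alpha G\|_\infty\le2^d\eta\,\delta^{1-\sum_j\alpha_j/\gamma_j}\le2^d\eta\qquad\text{whenever }\sum_j\alpha_j/\gamma_j\le1 .
\]
Using $|e^{iu\xi_j}-1|\le2|u\xi_j|^{\beta_j-k_j}$ and $\beta_j\le\gamma_j$, the same computation gives $\|G\|_\beta\le2^{d+1}\eta$. Therefore $\|g\|_\beta\le C\eta$. Moreover, all derivatives of $g$ are $O(\eta)$ up to order $m$ in family (T), and up to order $m+1$ in family (D). So A1 holds for small $\eta$, and A2 is unaffected. Finally, $\|\cdot\|_\beta$ is an algebra norm up to a constant and $Z_\epsilon/Z_0=1+O(\eta)$. Thus $\|\pi_\epsilon-\pi_0\|_\beta\le C\eta\le\mathcal L/2$ for small $\eta$.

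\medskip\noindent\underline{Proof of point 2.} Put $s=g(x^*)=2^d\eta\delta$, and note that $|g|\le s$. Then $Z_1\le Z_0+|\cO|(e^s-1)\le Z_0(1+e^s)/2$. It follows that
\[
\frac{\pi_1(x^*)}{\pi_0(x^*)}=e^s\frac{Z_0}{Z_1}\ge\frac{2e^s}{1+e^s}=1+\tanh(s/2).
\]

\noindent\underline{Proof of point 3.} The density of $\mathbb P^\epsilon$ is $\pi_\epsilon(x_0)\prod_ip^\epsilon_{\Delta_i}(x_{i-1},x_i)$. It is positive and smooth in $\epsilon$, and its score is a sum of martingale differences. Differentiating its square root and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:hell}
H^2(\mathbb P^0,\mathbb P^1)\le\frac14\int_0^1\Big(\Var_{\pi_\epsilon}(g)+\sum_{i=1}^nI_{\Delta_i}(\epsilon)\Big)d\epsilon .
\end{equation}
The variance is at most $C\|G\|_2^2$. In family (T), each $I_{\Delta_i}(\epsilon)$ is also at most $C\|G\|_2^2$.

In family (D), for each $i\ge1$ we take $g_k=\chi G_k$, where $\hat G_1=\omega_i\hat G$ and $\hat G_2=(1-\omega_i)\hat G$. Since $\Delta_i\jx^2(1-\omega_i)=\omega_i$,
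\[
I_{\Delta_i}(\epsilon)\le C\int\big(\omega_i^2+\Delta_i\jx^2(1-\omega_i)^2\big)|\hat G|^2=C\int\omega_i|\hat G|^2 .
\]
In both families, \eqref{eq:hell} therefore gives
\[
H^2(\mathbb P^0,\mathbb P^1)\le C\int\tilde N|\hat G|^2\le C\frac{\eta^2}{\delta^2}\int_{Q_\delta}\frac{d\xi}{\tilde N}\le C\eta^2 .
\]
This completes the proof. \qed

\subsection{Proof of Corollary \ref{c:unif}}

Here $n\omega_1=(n^{-1}+T^{-1}\jx^{-2})^{-1}\ge2/3$, so $1/N\asymp n^{-1}+T^{-1}\jx^{-2}$. Hence
\[
V_\gamma(\delta)\asymp\frac{\delta^{-d/\bar\gamma}}n+\frac{J(\delta)}T,\qquad J(\delta)=\int_{Q_\delta}\frac{d\xi}{\jx^2}.
\]
Write $H_j=\delta^{-1/\gamma_j}$, so that $H_1\ge\dots\ge H_d\ge1$. For $d=1$ we have $J\asymp1$. For $d\ge2$, integrating in $\xi_1$ gives a quantity of order $\langle(\xi_2,\dots,\xi_d)\rangle^{-1}$. Integrating next in $\xi_2$ gives one of order $\log(2+H_2/\langle\xi'\rangle)$, where $\xi'=(\xi_3,\dots,\xi_d)$. For $d=2$ this means $J\asymp\log(2+H_2)$. For $d\ge3$, the bounds $|\xi_3|\le\langle\xi'\rangle\le\sqrt d\,H_3$ give
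\[
J\asymp H_3\cdots H_d\,\log(2+H_2/H_3).
\]
Both parts of $V_\gamma$ decrease in $\delta$, so up to constants they can be balanced with $\delta^2$ separately. This yields
\begin{equation}\label{eq:phiunif}
\Phi_\gamma(\bt)\asymp n^{-\frac{2\bar\gamma}{2\bar\gamma+d}}+r_\gamma(T).
\end{equation}
The claim on $\Sigma_\sigma$ follows from Corollary \ref{c:all}. For $\Sigma$, Theorems \ref{t:upper} and \ref{t:lower} give
\[
c\Big(n^{-\frac{2\bar\beta'}{2\bar\beta'+d}}+r_{\beta''}(T)\Big)\le\cR(\Sigma,\bt)\le C\Big(n^{-\frac{2\bar\beta'}{2\bar\beta'+d}}+r_{\beta'}(T)\Big).
\]
The two sides match in the intermediate regime. They also match if $d\le2$, or $\beta_2\ge m+1$, or $\beta_3>m+1$, since then $r_{\beta'}=r_{\beta''}$. \qed

\subsection{Proof of Proposition \ref{p:sharp}}

We have $\beta'<\beta''=m+1$. The second claim follows from \eqref{eq:low1} and \eqref{eq:phiunif} with $t_i=i$.

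For the first claim, let $k$ be large, and put $l=\lceil\log^2k\rceil$, $S=l^2$ and $w=k^{-6}$. We observe $X$ at the times $0,1,\dots,k$ and on the grid of step $w^2$ in $[0,S]$. Then $N\le1+k+S\jx^2\le3k$ for $|\xi|\le k^{1/3}$. As $\beta'\ge1$, it follows that $\Phi_{\beta'}(\bt)\ge ck^{-2\beta'/(2\beta'+1)}$. It therefore suffices to find an estimator with risk $O(k^{-(2m+2)/(2m+3)})$ on $\Sigma$.

We first estimate $A=a^2$ from the dense part of the record. For $0\le j<S/w$, let $A_j$ be $w^{-1}$ times the sum of the squared grid increments in $[jw,(j+1)w]$. It\^o's formula, the Burkholder--Davis--Gundy inequality and Lemma \ref{l:erg} give
\[
\E|A_j-A(X_{jw})|^4+\E|X_{(j+1)w}-X_{jw}|^4\le Cw^2 .
\]
So all these differences are at most $1/k$, outside an event of probability at most $CSk^4w\le C/k$.

Next, let $E$ be one of the intervals $[x^*+1,x^*+2]$ and $[x^*-2,x^*-1]$. Let $z_j$ be the probability that $X_0,X_l,\dots,X_{jl}$ all avoid $E$. Lemma \ref{l:erg} gives $z_{j+1}\le(1-c)z_j+Ce^{-l/C}$, and hence $z_{l-1}\le C/k$.

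Outside an event of probability $C/k$, the sequence $(X_{jw})_j$ thus crosses $\cO$ with steps of size at most $1/k$. Define $\tilde A(x)$ as the projection on $[a_{\min}^2,a_0^2]$ of $A_j$, where $j$ is the first index minimising $|X_{jw}-x|$. Outside the same event, $\sup_\cO|\tilde A-A|\le C/k$.

In dimension one, $\pi$ is proportional to $A^{-1}\exp(2\int_0^{\cdot} b/A)$ \cite{Kut}. So $\chi A\pi$ has $m+1$ derivatives bounded by $C$. With $h=k^{-1/(2m+3)}$, consider
\[
\pi^\circ=\frac1{kA(x^*)}\sum_{i=1}^k(\chi A)(X_i)K_h(x^*-X_i).
\]
Its bias is $O(h^{m+1})$. Its variance is $O(1/(kh))$, by Proposition \ref{p:var} with unit gaps. Replacing $A$ by $\tilde A$ changes $\pi^\circ$ by at most $C/(kh)$ outside the exceptional event. After projection on $[0,\mathcal L]$, the resulting estimator has risk at most $C(h^{2m+2}+1/(kh)+1/k)$, as required. \qed

\section{Proof of Proposition \ref{p:fisher}}\label{s:fisher}

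We fix $\epsilon$ and drop it from the notation. The coefficients are uniformly elliptic, smooth, and bounded together with all their derivatives. Hence $p_t(x,y)$ is positive and smooth in $(\epsilon,t,x,y)$, its derivatives have Gaussian decay, and $P_t$ preserves $\mathcal C_b^\infty$; see \cite{Fri,Gob}. These qualitative facts only serve to justify differentiations. No constant below depends on the higher derivatives of $g$.

By reversibility, $q_t(x,y)=p_t(x,y)/\pi(y)$ is symmetric. Define
\[
\tau_t(z,y)=t\,\partial_t\log p_t(z,y)=\tau_t(y,z),\qquad\zeta_t(z,y)=\nabla_z\log p_t(z,y)=\nabla_z\log q_t(y,z).
\]
We write $\E_z$ for expectation given $X_0=z$, and $\E$ for the stationary expectation.

\begin{lemma}\label{l:time}
In both families, $\E_z[\tau_t(z,X_t)^2]\le C$ for all $z\in\cO$ and $t>0$.
\end{lemma}

\begin{lemma}\label{l:space}
In family (D), $\E_z[|\zeta_t(z,X_t)|^2]\le C/t$ for all $z\in\cO$ and $t>0$.
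\end{lemma}

We will also use the following consequence of reversibility and the Markov property.
\begin{equation}\label{eq:indep}
\text{Given $X_s=z$, $X_0$ and $X_t$ are independent, with densities $p_s(z,\cdot)$ and $p_{t-s}(z,\cdot)$.}
\end{equation}

\medskip\noindent\textbf{Step 1: Weights.} For a differential operator $\mathcal M$ and $\varphi\in\mathcal C_c^\infty$, put
\[
\cD[\mathcal M]\varphi=\int_0^tP_s\mathcal MP_{t-s}\varphi\,ds .
\]
Duhamel's formula reads $\dot P_t\varphi=\cD[\dot L]\varphi$. We say that a square integrable random variable $W$ is a \emph{weight} for $\mathcal M$ if, for every $\varphi\in\mathcal C_c^\infty$,
\[
\cD[\mathcal M]\varphi(X_0)=\E[\varphi(X_t)W\mid X_0]\quad\text{a.s.}
\]
Weights add when operators do. If $W$ is a weight for $\dot L$, then $(\dot p_t/p_t)(X_0,X_t)=\E[W\mid X_0,X_t]$, and so
\begin{equation}\label{eq:jensen}
I_t\le\E[W^2].
\end{equation}
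In the next two steps, $f$ is any function in $\mathcal C_c^\infty(\cO)$.

\medskip\noindent\textbf{Step 2: A weight for $-fL$.} The kernel of $LP_{t-s}$ has a non-integrable singularity at $s=t$. We remove it by differentiating the following quantity in two ways:
\[
\Gamma_t\varphi=\int_0^tP_s(fP_{t-s}\varphi)\,ds=t\int_0^1P_{ut}(fP_{(1-u)t}\varphi)\,du .
\]
The first expression gives $\partial_t\Gamma_t\varphi=P_t(f\varphi)+\cD[fL]\varphi$. With $P_s'=\partial_sP_s$, the second gives
\[
\partial_t\Gamma_t\varphi=\frac1t\int_0^t\Big(P_s(fP_{t-s}\varphi)+sP_s'(fP_{t-s}\varphi)+(t-s)P_s(fP'_{t-s}\varphi)\Big)ds .
\]
The kernel of $sP_s'$ is $\tau_sp_s$. By the Markov property, $f(X_t)-\Theta[f]$ is therefore a weight for $-fL$, where
\[
\Theta[f]=\frac1t\int_0^tf(X_s)\big(1+\tau_s(X_s,X_0)+\tau_{t-s}(X_s,X_t)\big)\,ds .
\]
By \eqref{eq:indep} and Lemma \ref{l:time}, the second moment of the integrand is at most $C\pi(f^2)\le C\|f\|_2^2$ for each $s$. This justifies the use of Fubini's theorem, and it shows that
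\begin{equation}\label{eq:w1}
\E\big[(f(X_t)-\Theta[f])^2\big]\le C\|f\|_2^2 .
\end{equation}
In family (T) we have $\dot L=-gL$. So the first point of the proposition follows from \eqref{eq:jensen} and \eqref{eq:w1}.

\medskip\noindent\textbf{Step 3: A weight for a drift perturbation, without derivatives.} From now on we consider family (D), where $Lu=\frac{\sigma^2}{2\pi}\dv(\pi\nabla u)$. Put $\mathcal M_f=\frac{\sigma^2}2\nabla f\cdot\nabla$, so that $\dot L=\mathcal M_g$. We have
\begin{equation}\label{eq:split}
\mathcal M_fu=-fLu+\frac{\sigma^2}{2\pi}\dv(\pi f\nabla u).
\end{equation}
For a smooth, compactly supported vector field $F$, integration by parts gives
\[
P_s\big(\pi^{-1}\dv(\pi F)\big)(x)=-\int\nabla_zq_s(x,z)\cdot F(z)\,\pi(z)\,dz=-\E_x[\zeta_s(X_s,x)\cdot F(X_s)].
\]
We apply this to $F=f\nabla P_{t-s}\varphi$, and use $\nabla P_{t-s}\varphi(z)=\E_z[\zeta_{t-s}(z,X_{t-s})\varphi(X_{t-s})]$. It follows that $-\Xi[f]$ is a weight for the last operator in \eqref{eq:split}, where
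\[
\Xi[f]=\frac{\sigma^2}2\int_0^tf(X_s)\,\zeta_s(X_s,X_0)\cdot\zeta_{t-s}(X_s,X_t)\,ds .
\]
By Minkowski's inequality, \eqref{eq:indep} and Lemma \ref{l:space},
\begin{equation}\label{eq:w2}
\E[\Xi[f]^2]^{1/2}\le C\|f\|_2\int_0^t\frac{ds}{\sqrt{s(t-s)}}\le C\|f\|_2 .
\end{equation}
Thus $f(X_t)-\Theta[f]-\Xi[f]$ is a weight for $\mathcal M_f$, with second moment at most $C\|f\|_2^2$.

\medskip\noindent\textbf{Step 4: The Girsanov weight.} By It\^o's formula,
\[
\varphi(X_t)=P_t\varphi(X_0)+\sigma\int_0^t\nabla P_{t-s}\varphi(X_s)\cdot dB_s .
\]
The It\^o isometry then shows that $\frac\sigma2\int_0^t\nabla f(X_s)\cdot dB_s$ is another weight for $\mathcal M_f$. Its second moment is at most $Ct\|\nabla f\|_2^2$.

Finally, $\dot L=\mathcal M_{g_1}+\mathcal M_{g_2}$. We use the weight of Step 3 for $g_1$ and the Girsanov weight for $g_2$. The second point of the proposition follows from \eqref{eq:jensen}. \qed

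\appendix
\section{Proof of technical results}

\subsection{Proof of Lemma \ref{l:erg}}

Let $\Psi(x)=\exp(\eta_0\sqrt{1+|x|^2})$. For large $|x|$, A1--A2 give
\[
L\Psi\le\Big(-\tfrac12\eta_0\tilde C+C\eta_0^2+C\eta_0/|x|\Big)\Psi .
\]
For a small fixed $\eta_0$ we thus have $L\Psi\le-c\Psi+C$ everywhere, and so $P_1\Psi\le e^{-c}\Psi+C$. By \eqref{eq:gauss}, on each sublevel set of $\Psi$ we have $p_1(x,y)\ge c\mathbf 1_{\{|y|\le1\}}$.

Under these two conditions, Harris' theorem \cite{HM} gives a unique invariant law, the bound $\pi(\Psi)\le C$, and
\[
|P_t\varphi(x)-\pi(\varphi)|\le C\Psi(x)e^{-t/C}\|\varphi\|_\infty .
\]
Its constants depend only on those in the two conditions. Multiplying by the trivial bound $2\|\varphi\|_\infty$ and integrating against $\pi$ gives \eqref{eq:mix}. Finally, $\pi(y)=\int\pi(x)p_1(x,y)dx$, and a fixed ball carries at least half of the mass of $\pi$. The upper and lower bounds on $\pi$ then follow from \eqref{eq:diag} and \eqref{eq:gauss}. \qed

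\subsection{Proof of Lemma \ref{l:reg}}

\emph{Point 1.} For $\vartheta\in\mathcal C_c^\infty$, let $v=\vartheta\pi=\sum_kv_k$ be a Littlewood--Paley decomposition. For $k\ge1$ and $r=2^{-k}$,
\[
v_k(x_0)=r^{-d}\int v(x)\,\psi\Big(\frac{x-x_0}r\Big)dx,
\]
where $\hat\psi$ is smooth and supported in $\{\frac12\le|\xi|\le2\}$. For integer $s$, let $\mathcal C^s$ denote the functions with $s$ bounded derivatives; otherwise it is the H\"older space. We claim that, for $0\le s\le\mu-1$,
\begin{equation}\label{eq:boot}
\|\vartheta\pi\|_{\mathcal C^s}\le C_\vartheta\ \text{ for all }\vartheta\quad\Longrightarrow\quad\|v_k\|_\infty\le C_\vartheta2^{-k(s+1)}\ \text{ for all }\vartheta\text{ and }k .
\end{equation}
By Bernstein's inequalities, the conclusion implies $\|\vartheta\pi\|_{\mathcal C^{s+1/2}}\le C_\vartheta$. The premise holds for $s=0$. Applying \eqref{eq:boot} successively with $s=0,\frac12,\dots,\mu-1$ therefore proves point 1.

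To prove \eqref{eq:boot}, fix $x_0$ and define $u$ by $\hat u(\xi)=-\hat\psi(\xi)/(\xi^TA(x_0)\xi)$. Then $A(x_0):\nabla^2u=\psi$. The function $u$ stays in a bounded subset of the Schwartz space, and all its moments vanish. Put $u_r(x)=r^{2-d}u((x-x_0)/r)$. The identity $\pi(L(\vartheta u_r))=0$ gives
\[
v_k(x_0)=\int v\,(A(x_0)-A):\nabla^2u_r-2\int\pi(\vartheta b+A\nabla\vartheta)\cdot\nabla u_r-2\int\pi(L\vartheta)\,u_r .
\]
Since $s\le m$, the factors multiplying $\nabla u_r$ and $u_r$ are bounded in $\mathcal C^s$. Subtracting their Taylor polynomials at $x_0$ shows that the last two integrals are $O(r^{s+1})$.

The first integral vanishes on $\Sigma_\sigma$. Otherwise $s+1\le m$, and there are Taylor polynomials $\Pi_1,\Pi_2$ with bounded coefficients such that
\[
A(x_0)-A=\Pi_1+O(|x-x_0|^{s+1}),\qquad v=\Pi_2+O(|x-x_0|^s).
\]
As also $|A(x_0)-A|\le C|x-x_0|$, we get
\[
\big|v\,(A(x_0)-A)-\Pi_1\Pi_2\big|\le C|x-x_0|^{s+1}(1+|x-x_0|)^m .
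\]
The first integral is therefore $O(r^{s+1})$ as well.

\medskip\noindent\emph{Point 2.} Since $A$ is Lipschitz and elliptic and $b$ is locally bounded, $\pi\in H^1_{\rm loc}$ \cite{BKR}. It is a weak solution of $\dv(A\nabla\pi+\pi F)=0$, where $F=\dv A-2b$ is bounded by $C$ on $\cO$. Put $f=\chi w$ and use $f^2\pi$ as a test function. Ellipticity and Young's inequality give the Caccioppoli estimate
\[
\int f^2|\nabla\pi|^2\le C\int(f^2+|\nabla f|^2)\pi^2 .
\]
Since $\pi\le C$, we obtain $\|\pi f\|_{H^1}\le C\|f\|_{H^1}\le C\|w\|_{H^1(\cO)}$. \qed

\subsection{Proof of Lemma \ref{l:time}}

Fix $z\in\cO$ and $y\in\R^d$. Put $f(s)=p_s(z,y)$, $E=[t/2,3t/2]$ and $M(y)=\sup_E|f''|$. We use the classical inequality for positive functions associated with Glaeser \cite{Gla}. For $0<u\le t/2$,
\[
0\le f(t\pm u)\le f(t)\pm uf'(t)+M(y)u^2/2 .
\]
The choice $u=(M(y)/f(t)+4/t^2)^{-1/2}$ gives $u|f'(t)|\le\frac32f(t)$, that is,
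\[
\frac{f'(t)^2}{f(t)}\le\frac94\Big(M(y)+\frac{4f(t)}{t^2}\Big).
\]
Since $\E_z[\tau_t(z,X_t)^2]=t^2\int f'(t)^2/f(t)\,dy$, it remains to prove that $\int M(y)dy\le Ct^{-2}$.

The semigroup is self-adjoint on $L^2(\pi)$, so the spectral theorem gives $\|\partial_s^kP_s\|\le(k/s)^k$. For $s>2r$ we have
\[
q_s(z,y)=\big\langle P_{s-2r}\,q_r(z,\cdot),\,q_r(y,\cdot)\big\rangle_{L^2(\pi)},\qquad\|q_r(y,\cdot)\|_{L^2(\pi)}^2=q_{2r}(y,y).
\]
We differentiate in $s$ and then take $r=s/4$. Using \eqref{eq:diag} and $\pi(z)\ge c$, we obtain for $k=2,3$
\begin{equation}\label{eq:dt}
|f^{(k)}(s)|\le Cs^{-k}\Big(p_{s/2}(z,z)\,p_{s/2}(y,y)\frac{\pi(y)}{\pi(z)}\Big)^{1/2}\le Cs^{-k}(s\wedge1)^{-d/2}\sqrt{\pi(y)} .
\end{equation}
The exponential moment in Lemma \ref{l:erg} implies $\int\sqrt\pi\le C$. This settles the case $t\ge1$.

Let $t\le1$. By \eqref{eq:gauss} and \eqref{eq:dt}, with $\lambda=c|y-z|^2/t$,
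\[
\sup_Ef\le Ct^{-d/2}e^{-3\lambda},\qquad\sup_E|f'''|\le Ct^{-3-d/2}.
\]
For $0<u\le t/4$, comparing $f''$ with a one-sided second difference of step $u$ inside $E$ gives
\[
M(y)\le4u^{-2}\sup_Ef+Cu\sup_E|f'''| .
\]
Taking $u=te^{-\lambda}/4$, we find $M(y)\le Ct^{-2-d/2}e^{-c|y-z|^2/t}$. The integral of this bound is $Ct^{-2}$. \qed

\subsection{Proof of Lemma \ref{l:space}}

Let $Y_s=\nabla_zX_s$ be the derivative of the flow. The diffusion coefficient is constant and $|\nabla b|\le C$, so $|Y_s|\le e^{Cs}$. The Bismut--Elworthy--Li formula \cite{EL} states that, for $\varphi\in\mathcal C_b^1$,
\[
\nabla P_t\varphi(z)=\E_z[\varphi(X_t)M_t],\qquad M_t=\frac1{\sigma t}\int_0^tY_s^TdB_s .
\]
Hence $\zeta_t(z,X_t)=\E_z[M_t\mid X_t]$. For $t\le1$ the claim follows from $\E_z|M_t|^2\le C/t$.

Let $t>1$. Writing $P_t=P_1P_{t-1}$ gives $\zeta:=\zeta_t(z,X_t)=\E_z[M_1\mid X_t]$, so $\E_z|\zeta|^3\le C$. By reversibility, $p_1(z,\cdot)=p_1(\cdot,z)\pi(\cdot)/\pi(z)\le C\pi$. Since $M_1$ is centred, the Cauchy--Schwarz inequality and \eqref{eq:mix} give, for each coordinate $j$,
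\[
\E_z|\zeta^j|=\sup_{|\varphi|\le1}\E_z\big[(P_{t-1}\varphi(X_1)-\pi(\varphi))M_1^j\big]\le Ce^{-t/C}.
\]
Therefore $\E_z|\zeta|^2\le(\E_z|\zeta|\;\E_z|\zeta|^3)^{1/2}\le C/t$. \qed

\end{document}
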